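\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\into}{\mathbin{\lrcorner}}
\newcommand{\gt}{\widetilde g}
\newcommand{\gb}{\overline g}
\newcommand{\Tb}{\overline T}
\newcommand{\nh}{\widehat\nabla}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
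\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Ambient Metrics for Smooth 2-Plane Fields]{Ambient Metrics of Holonomy Split $G_2$ for Smooth 2-Plane Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

A 2-plane field $\cD$ on a 5-manifold $M$ is generic if its sections and their single and double brackets span $TM$. Nurowski \cite{N} attached to such a field a conformal structure of signature $(2,3)$. If $M$ is oriented, the tractor bundle of this structure carries a parallel 3-form $\chi$ whose stabilizer is $G_2$; see \cite{HS}. (Here $G_2$ always means the split real form.) Leistner and Nurowski \cite{LN} found a family of examples whose Fefferman-Graham ambient metrics $\gt$ have holonomy $G_2$. Graham and Willse \cite{GW} then proved that $\chi$ extends to a parallel form for $\gt$ whenever $\cD$ is real-analytic. Thus $\Hol(\gt)\subset G_2$, and they obtained equality under two nondegeneracy conditions on the curvature.

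Their extension theorem has since been strengthened. \v{C}ap, Gover, Graham and Hammerl \cite{CGGH} identified the infinitesimal ambient and conformal holonomies, and Hammerl \cite{H} determined the possible ambient holonomies of obstruction-flat structures in even dimensions. In all of these general results, analyticity is what turns a formal series into an exact solution. For smooth $\cD$ one obtains only a form which is parallel to infinite order along a hypersurface, and this does not restrict the holonomy group. Exact solutions for special families of $\cD$ were found by Anderson, Leistner and Nurowski \cite{ALN}.

In this paper we construct ambient metrics of holonomy $G_2$ assuming neither analyticity nor nondegeneracy. Fix a metric $g$ in the conformal class. By a \emph{generalized ambient metric} over an open set $U\subset M$ we mean a metric
\begin{equation}\label{normalform}
\gt=2t\,dt\,d\rho+2\rho\,dt^2+t^2g_\rho
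\end{equation}
on $\R_+\times U\times(-\delta,\delta)$ such that, with $r=|2\rho|^{1/2}$,
\begin{equation}\label{expansion}
g_\rho=g+\rho g^{(1)}+\rho^2g^{(2)}+r^5k^\pm(x,r)\qquad\text{for }\pm\rho\geq0,
\end{equation}
where all the coefficients are smooth up to $r=0$. Expansions of this type occur in the formal theory of \cite{FG}. Such a metric is $C^{2,1/2}$ everywhere and $C^\infty$ for $\rho\neq0$. We call $k^\pm(\cdot,0)$ its \emph{Neumann tensors}.

We say that $U$ is \emph{nontrapping} if $\overline U$ is compact and contains no inextendible null geodesic. This condition is conformally invariant, and every point has a nontrapping neighborhood.

\begin{theorem}\label{holonomy}
Let $\cD$ be a $C^\infty$ generic 2-plane field on an oriented 5-manifold $M$, and let $U\subset M$ be open, connected and nontrapping. There is a Ricci-flat generalized ambient metric $\gt$ over $U$ for which $\chi$ has a parallel extension and $\Hol(\gt)=G_2$.
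\end{theorem}

Theorem~\ref{holonomy} follows from an extension theorem in which the Neumann tensors are approximately prescribed. Identify vectors with covectors by $g$, and call a symmetric 2-tensor \emph{admissible} if it is a divergence-free section of $S^2\cD$.

\begin{theorem}\label{extension}
Let $\cD$ and $U$ be as in Theorem~\ref{holonomy}, and let $\ka^\pm$ be smooth admissible tensors on $M$. There are Ricci-flat generalized ambient metrics over $U$ for which $\chi$ has a parallel extension and whose Neumann tensors are arbitrarily close to $\ka^\pm$ in $C^\infty(\overline U)$.
\end{theorem}

On each side of $\{\rho=0\}$, $\gt$ is a cone over a Poincar\'e-Einstein metric, which is nearly K\"ahler on one side and nearly para-K\"ahler on the other. So every smooth $\cD$ is locally the boundary at infinity of structures of both kinds; see \cite{GPW} for the formal and analytic theory.

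The metric of \cite{GW} has three properties which ours lack: it is canonical, it is defined over all of $M$, and it is smooth across $\rho=0$. We do not know whether the nontrapping condition can be dropped for smooth $\cD$, or whether the Neumann tensors can always be made to vanish exactly. Allowing them to move replaces a Cauchy problem by a Dirichlet problem. In Riemannian signature, Cauchy problems for special holonomy can be unsolvable for smooth data (\cite{Br2}, \cite{AMM}).

For the Einstein equation alone, local Dirichlet problems at conformal infinity were solved by Gursky and Sz\'ekelyhidi \cite{GS} in Riemannian signature and by Enciso and Kamran \cite{EK} in Lorentzian signature. Our equations are ultrahyperbolic, so we have no uniqueness theorem with which to propagate a gauge condition or a parallel form. We use instead that the nearly K\"ahler equation is variational, by a result of Hitchin \cite{Hi}. This equation implies a wave equation for the curvature. Since its linearization is symmetric, the implication can be transposed: solutions of an adjoint wave equation act as potentials for the linearized nearly K\"ahler equation. In our dimension the wave equation is conformally coupled, hence regular at $r=0$. A calculation with the Casimir operator of $\fg_2$ supplies the necessary decay, and a Nash-Moser iteration completes the proof.

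In \S\ref{formal} we construct formal solutions and introduce the function spaces. \S\ref{nk} sets up the nonlinear equation and \S\ref{linear} solves its linearization. Theorems~\ref{holonomy} and \ref{extension} are proved in \S\ref{G2}. \S\ref{appendix} is an appendix containing the solvability result for wave equations used in \S\ref{linear}.

\section{Formal Ambient Metrics}\label{formal}

We use the matrix description of $\fg_2$ and of Cartan's connection in \cite[\S6]{GW}. The basis of $\R^7$ is $e_0,\ldots,e_6$, and we scale $\chi$ by a constant so that it induces the tractor metric. For
$$
Z=\operatorname{diag}\left(-1,\tfrac12,\tfrac12,0,-\tfrac12,-\tfrac12,1\right)\in\fg_2,
$$
the eigenvalues of $\operatorname{ad}Z$ are $0,\pm\frac12,\pm1,\pm\frac32$. The nonpositive eigenspaces span the stabilizer $\fp$ of $\R e_0$. The zero eigenspace is $\R Z\oplus\mathfrak{sl}_2$, where $\mathfrak{sl}_2$ fixes $e_0,e_3,e_6$. The lowest eigenspace is $\fg_2\cap(e_0\wedge\R^7)=e_0\wedge\operatorname{span}\{e_4,e_5\}$. The positive eigenspaces span a nilpotent algebra $\fn$, with a basis $N_1,\ldots,N_5$ satisfying
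$$
N_ie_0=e_i,\quad N_ie_6=0,\quad[Z,N_i]=\alpha_iN_i,\quad(\alpha_i)=\left(\tfrac32,\tfrac32,1,\tfrac12,\tfrac12\right).
$$
It is generated by $N_4$ and $N_5$.

A local section of the Cartan bundle gives a tractor frame $\be_0,\ldots,\be_6$ in which $\chi$ has its standard form. We take $\be_0=\pa_t$. The connection matrix is $\sum\theta^iN_i$ modulo $\fp$, where $\theta^i$ is a coframe with $\cD=\ker\{\theta^1,\theta^2,\theta^3\}$, and the curvature is $\fp$-valued. Write $\fg$ for the bundle of endomorphisms annihilating $\chi$. If $Y\in TM$ is viewed as a tractor by means of $g$, then
\begin{equation}\label{Dchar}
Y\in\cD\iff\be_0\wedge Y\in\fg\iff\chi(\be_0,Y,\cdot)=0.
\end{equation}

Let $\gt$ have the form \eqref{normalform}, \eqref{expansion}. We work on one side at a time. Setting $\rho=\pm r^2/2$, $\sigma=tr$ and $h_r=\mp g_\rho$ gives
$$
\mp\gt=-d\sigma^2+\sigma^2g_+,\qquad g_+=r^{-2}(dr^2+h_r),
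$$
and $\gt$ is Ricci-flat if and only if $\Ric(g_+)=-5g_+$. Let $X=\{\sigma=1\}$. Let $V$ be the restriction to $X$ of the ambient tangent bundle, with metric $\langle\cdot,\cdot\rangle=\mp\gt$ and distinguished section $T=t\pa_t$.

Extend $\chi$ and the $\be_I$ by parallel translation along the $t$- and $\rho$-lines. We call the resulting frames of $V$ \emph{regular}. The following facts are read off from the Christoffel symbols of \eqref{normalform}, listed in \cite[\S2]{GW}. If $\mathbf y$ is the parallel extension of $\pa_\rho$, then
$$
T=r^{-1}\Tb,\qquad\Tb=\be_0\pm\tfrac12r^2\mathbf y\qquad\text{on }X.
$$
The components of the ambient curvature are $r^2$ times smooth functions of $(x,r)$. The connection matrix has no $dr$ term and is smooth in $(x,r)$, with expansion
\begin{equation}\label{Gamma}
\Gamma^{(0)}+r^2\Gamma^{(2)}+r^3\Gamma^{(3)}+\cdots,\qquad\Gamma^{(3)}(Y)=c\,\be_0\wedge\ka(Y).
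\end{equation}
Here $\Gamma^{(0)}$ is the tractor connection, $\ka$ is the Neumann tensor, and $c\neq0$.

Let $\ka$ be admissible. It is trace-free because $\cD$ is null. By \cite[Chapter 4]{FG}, every trace-free and divergence-free $\ka$ is the Neumann tensor of a smooth family $h_r=h^0_r$ with $\Ric(g_+)+5g_+=O(r^\infty)$. The terms of order less than $r^5$ are those of the usual ambient metric. We fix this formal solution from now on.

\begin{lemma}\label{formalparallel}
The formal solution satisfies $\nabla\chi=O(r^\infty)$.
\end{lemma}

For $\ka=0$ this is contained in \cite[Theorem 1.4]{GW}. The use of the Yang-Mills equation and the condition on $\ka$ are the odd-dimensional counterparts of \cite[\S\S2--3]{H}.

\begin{proof}
Let $F$ be the curvature of $V$ and $\tau=\nabla\chi$. Then $\tau(\pa_r)=0$ and $d^\nabla\tau=F\cdot\chi$. By the contracted Bianchi identity, the $g_+$-divergence of $F$ is $O(r^\infty)$. Taking the divergence of $d^\nabla\tau$ therefore expresses $\pa_r^2\tau_i-2r^{-1}\pa_r\tau_i$, modulo $O(r^\infty)$, as a combination with smooth coefficients of $\tau$, $\pa_r\tau$ and $x$-derivatives of $\tau$. So the first nonzero Taylor coefficient of $\tau$ can only have order $0$ or $3$. These coefficients are $\Gamma^{(0)}\cdot\chi$ and $\Gamma^{(3)}\cdot\chi$. Both vanish, the second by \eqref{Dchar} and \eqref{Gamma}.
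\end{proof}

The \emph{scaled} frames are the frames $r^{Z_{II}}\be_I$ of $V$, together with the coframes $\eta^0=dr/r$, $\eta^i=r^{-\alpha_i}\theta^i$ of $X$. In a scaled frame $\chi$ is still standard, and the connection matrix and $T$ are
\begin{equation}\label{model}
Z\eta^0+\sum N_i\eta^i+O(r^{1/2}),\qquad T_0+O(r^{1/2}),
\end{equation}
where $T_0=e_0\pm\frac12e_6$. Indeed, the $\fp$-part of $\Gamma^{(0)}$ is multiplied by nonnegative powers of $r$, and smooth 1-forms have scaled components $O(r^{1/2})$. The leading terms in \eqref{model} are the exact values for the \emph{flat model}. This is the open subset $\{nr^ZT_0:n\in\exp\fn,\ r>0\}$ of a quadric in $\R^7$, with its left-invariant frames. By Cartan's structure equations, the $d\eta^a$ also have their flat values modulo $O(r^{1/2})$.

If a vector field has no complete integral curve in a compact set, then some smooth function has positive derivative along it on that set (\cite[Theorem 6.4.1]{DH}). We apply this to the null geodesic flow on the cosphere bundle. It gives a function $\phi_0(x,\xi)$, homogeneous of degree $0$, whose derivative along the Hamilton field of $h_0^{ij}\xi_i\xi_j$ is positive at all null covectors over $\overline U$. Choose a compact connected smooth domain $\Omega$, containing $\overline U$ in its interior, over which this remains true. Necessarily $\pa\Omega\neq\emptyset$. Put $X_\ep=\Omega\times(0,\ep]$ and $\vt=r\pa_r$.

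Let $\cA^s$ be the space of smooth functions on $X_\ep$ for which all the norms
$$
|f|_{s,k}=\max_{l+|\beta|\leq k}\ \sup r^{-s}|\vt^l\pa_x^\beta f|
$$
are finite. For tensors on $V$ and $X$, we write $\cA^s$ if the scaled components lie in this space. We write $\cB^s$ if the components in regular frames and in the coordinates $(x,r)$ do so. The remainders in \eqref{model} lie in $\cA^{1/2}$, and the vector fields dual to the $\eta^a$ preserve $\cA^s$.

The eigenvalues of $Z$ on $\Lambda^2\R^7$ and the $\alpha_i$ are at most $\frac32$ in absolute value. So passing between $\cA$ and $\cB$ lowers the weight by at most $\frac32$ for each factor $\fg$ or $\Lambda^2V$. Passing from $\cA$ to $\cB$ lowers it by at most $\frac32$ for each factor $T^*X$.

\section{The Nearly K\"ahler Equation}\label{nk}

We recall some linear algebra from \cite{Hi} and, for indefinite signature, \cite[\S1]{CLSS}. Call a pair of forms $(\om,\psi)$ on a 6-dimensional space \emph{compatible} if it is isomorphic to the restriction of $(T\into\chi,\chi)$ to $T^\perp$. The stabilizer $\fk$ of such a pair is a real form of $\mathfrak{sl}(3,\mathbb C)$. The form $\psi$ has an open orbit, and $Y\mapsto(Y\into\psi)\wedge\psi$ is an isomorphism. Also $\psi$ determines a volume form $\operatorname{vol}(\psi)$, whose derivative is $\beta\mapsto\widehat\psi\wedge\beta$ for a 3-form $\widehat\psi$. A compatible pair satisfies
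$$
\om\wedge\psi=\om\wedge\widehat\psi=0,\qquad3\widehat\psi\wedge\psi=2\om^3.
$$
The Hodge dual of the $G_2$-form $\sigma^2d\sigma\wedge\om+\sigma^3\psi$ is, up to sign, $\sigma^3d\sigma\wedge\widehat\psi+\frac12\sigma^4\om^2$.

Let $\om_0=(T\into\chi)|_{TX}$. By Lemma~\ref{formalparallel} and homogeneity, $d\om_0=3\chi|_{TX}+O(r^\infty)$. For a 2-form $\om$ such that $\om-\om_0$ and $d\om-d\om_0$ have small scaled components, set
$$
\psi=\tfrac13d\om,\qquad E(\om)=d\widehat\psi-2\om^2.
$$
Lemma~\ref{formalparallel} gives $E(\om_0)=O(r^\infty)$. We will solve $E(\om)=0$.

This is the Euler-Lagrange equation of $\int(3\operatorname{vol}(\psi)-\frac23\om^3)$. Hence the linearization $L$ of $E$ at any $\om$ is symmetric for the pairing $\int v\wedge f$. Set $K_vY=\cL_Yv$ and $K=K_\om$. Diffeomorphism invariance gives
\begin{equation}\label{bianchi}
LKY=\cL_YE,\qquad K^*E=0,\qquad K^*Lv=-K_v^*E,
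\end{equation}
the third identity being the derivative of the second.

Next let $A$ be any connection on $V$ which preserves $\chi$ and for which $\Theta=\nabla T:TX\to T^\perp$ is invertible. Define
$$
g_A=\Theta^*\langle\cdot,\cdot\rangle,\qquad\om_A=\Theta^*(T\into\chi).
$$
Write the curvature of $A$ as $R(\Theta\,\cdot,\Theta\,\cdot)$, where $R$ is a section of $\cW=\Lambda^2V^*\otimes\fg$ with $R(T,\cdot)=0$. The curvature of a Ricci-flat metric satisfies an equation $\nabla^I\nabla_IR+R*R=0$, where $R*R$ is a sum of metric contractions. On the cone $-d\sigma^2+\sigma^2g_A$, the Laplacian acts on tensors whose components have degree $-2$ as $\sigma^{-2}(\Delta_A+6)$. Here $\Delta_A=\tr_{g_A}\nabla^2$. We therefore define
$$
\cE(A)=(\Delta_A+6)R+R*R,
$$
with the last term projected to $\cW$.

A dot will denote the derivative with respect to $A$ in the direction of a $\fg$-valued 1-form $a$. Following \v{C}ap \cite{Ca}, define a second connection on $\fg$ by
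$$
\nh_Yz=\nabla_Yz+R(zT,\Theta Y).
$$
Since $\dot\Theta=aT$, differentiating the definition of $R$ gives
\begin{equation}\label{Rdot}
\dot R(\Theta\,\cdot,\Theta\,\cdot)=d^{\nh}a.
\end{equation}
Given a section $z$ of $\fg$, define $Y$ by $\Theta Y=zT$. The horizontal lift of $Y$, combined with the gauge transformation $-z$, fixes $T$ and $\chi$ and changes $A$ by $\nh z$. Thus
\begin{equation}\label{gauge}
\dot\om_A=\cL_Y\om_A,\qquad\dot\cE=\nabla_Y\cE-z\cdot\cE\qquad\text{if }a=\nh z.
\end{equation}

We now attach a connection to $\om$. The form $d\sigma\wedge\om+\psi$ on $\R\pa_\sigma\oplus TX$ is close to $\chi$, so it is a $G_2$-form. Contracting it with its unit normal to $TX$ gives a 2-form $\check\om$ compatible with $\psi$. Decomposing $\pa_\sigma$ into normal and tangential parts gives
$$
\om=c\,\check\om+Y\into\psi
$$
with $c$ near $1$. Identify $TX$ with $T^\perp$ using the formal solution. There is a unique $\Theta$, the exponential of a small element of $\fk^\perp\subset\operatorname{End}T^\perp$, which pulls $(T\into\chi,\chi)$ back to $(\check\om,\psi)$. Use $\Theta$ and $\pa_\sigma\mapsto T$ to transfer to $V$ the Levi-Civita connection of the cone over $\Theta^*\langle\cdot,\cdot\rangle$. Add to it the unique 1-form with values in $\fk^\perp\cap\mathfrak{so}(T^\perp)$ which makes $\chi$ parallel, and call the result $A(\om)$. Then $\nabla T=\Theta$ and $\om_{A(\om)}=\check\om$.

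Write $Q\equiv0$ if $Q=DE(\om)$ for a linear differential operator $D$ in the scaled vector fields. Its coefficients are required to be smooth functions of finitely many scaled derivatives of $\om$, of the data in \eqref{model}, and of the $d\eta^a$.

\begin{lemma}\label{ideal}
The difference between $A(\om)$ and the Levi-Civita connection of the cone is $\equiv0$, and so is the Ricci tensor of the cone. There are operators $D_1$, $D_2$ of the above type with
\begin{equation}\label{D12}
\om_{A(\om)}=\om+D_1E,\qquad\cE(A(\om))=D_2E.
\end{equation}
\end{lemma}

\begin{proof}
We have $dE=-12\,\om\wedge\psi=-12(Y\into\psi)\wedge\psi$. So $Y\equiv0$, and hence $\om\wedge\widehat\psi\equiv0$. Now
$$
\om\wedge E=d(\om\wedge\widehat\psi)+2(\check\om^3-\om^3)
$$
gives $c\equiv1$, so that $\check\om\equiv\om$. It follows that the exterior derivatives of $\sigma^2d\sigma\wedge\check\om+\sigma^3\psi$ and of its Hodge dual are $\equiv0$. These determine its covariant derivative linearly (see \cite{Br1}), which proves the first statement. A curvature tensor with values in $\fg_2$ has zero Ricci contraction, so the Ricci tensor is $\equiv0$. Finally, for any metric, each term of $\nabla^I\nabla_IR+R*R$ can be written so as to contain the Ricci tensor or its derivatives.
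\end{proof}

In particular, if $E(\om)=0$ then the cone is Ricci-flat and its $G_2$-form is parallel.

\section{The Linearized Problem}\label{linear}

Let $\om=\om_0+u$ with $u\in\cA^5$, and abbreviate $|\cdot|_k=|\cdot|_{5,k}$. Then $E=E(\om)\in\cA^5$. We assume $|u|_d\leq1$, where $d$ is an integer which will be enlarged finitely many times. The number $\ep$ is small, independently of $u$. Put $M_k=1+|u|_{k+d}$. Constants are independent of $u$ and $\ep$. We use freely the interpolation, product and composition inequalities of \cite[Part II]{Ha}. They are uniform in $\ep$, as one sees in the variable $\log r$. In particular $M_kM_l\leq CM_{k+l}$.

A linear operator $G$ depending on $u$ is \emph{tame} if, in the weighted norms concerned,
$$
|Gf|_k\leq C_k\ep^{-d}\left(|f|_{k+d}+M_k|f|_d\right).
$$
For a quantity $q$ depending on $u$, write $q\in O_j(\cA^s)$ if for every $k$ we have $|q|_{s,k}\leq C_k\ep^{-d}M_k$, and also
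$$
|q|_{s,k}\leq C_k\ep^{-d}|E|_{k+d}^j\qquad\text{whenever }|u|_{k+d}\leq1.
$$
The classes $O_j(\cB^s)$ are defined in the same way. Tame operators preserve $O_j$, both $j$ and $s$ add under products, and $O_2\subset O_1$. The object of this section is the following Newton step.

\begin{proposition}\label{newton}
There is $v\in O_1(\cA^5)$ such that $E+Lv\in O_2(\cA^5)$.
\end{proposition}

We may allow $v$ to be complex, since its real part then serves as well. We first solve the equation without the required decay. The coupling of a wave equation with a transport equation used here is dual to the one used for unique continuation of Einstein metrics, as in \cite{B}.

\begin{lemma}\label{potential}
There is $v\in O_1(\cA^0)$ such that $E+Lv\in O_2(\cA^0)$.
\end{lemma}

\begin{proof}
Let $A=A(\om)$ and $\gb=r^2g_A$. The objects $A$, $g_A$ and $R$ differ from those of the formal solution by elements of $\cA^5$. Passing to regular frames gives
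\begin{equation}\label{coefficients}
\begin{gathered}
\gb\in dr^2+h^0_r+\cB^4,\qquad A\in\Gamma^{(0)}+\cB^2,\qquad R\in\cB^2,\\
\nabla_r\Tb\in\cB^1,\qquad\nabla_i\Tb\in\cB^0,
\end{gathered}
\end{equation}
with $k$th norms at most $C_kM_k$. Since $\Theta=r^{-1}\nabla\Tb$ modulo $T$, the coefficients of $\nh$ are in $\cB^0$.

Write $\dot R=r^2W$. Equation \eqref{Rdot} gives
\begin{equation}\label{transport}
W(\nabla_r\Tb,\nabla_i\Tb)=\nh_ra_i-\nh_ia_r.
\end{equation}
Conformal covariance in dimension 6 says that
$$
r^{-4}\left(\Delta_A-\tfrac15\Scal(g_A)\right)r^2=\tr_{\gb}\nabla^2-\tfrac15\Scal(\gb).
$$
Also $\Scal(g_A)+30\in\cA^5$ by Lemma~\ref{ideal}. Therefore
\begin{equation}\label{Edot}
r^{-4}\dot\cE=\cP W+\cR a,\qquad\cP\in\tr_{\gb}\nabla^2+\cB^0,\qquad\cR a=r^{-4}\dot\Delta_AR.
\end{equation}

The variation of $\gb$ is the symmetric part of $2\langle a\Tb,\nabla\Tb\rangle$, because $\langle a\Tb,\Tb\rangle=0$. The operator $\Delta_A$ is a polynomial in $r\pa_r$ and the $r\pa_i$. Its coefficients depend on $\gb$, $rA$ and their first derivatives along these vector fields. Since $R\in\cB^2$, it follows that $\cR$ and its adjoint have the forms
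\begin{equation}\label{Rform}
\cR a=\cB^{-1}\pa a+\cB^{-2}a,\qquad\cR^*\nu=\cB^{-1}\pa\nu+\cB^{-2}\nu.
\end{equation}
Here $\pa$ stands for all first derivatives in $(x,r)$. The adjoints of $\cP$ and $\cR$, and divergences, are taken with respect to $dr\,dx$, where $dx$ is the volume density of $g$.

Define a $\fg^*$-valued vector field $J$ by $E\wedge\dot\om_A=\langle J,a\rangle\,dr\,dx$. The scaled volume form is a multiple of $r^{-6}dr\,dx$, and the scaled components of $a$ are $\cA^{-1}$-combinations of its regular components. Hence $J\in O_1(\cB^{-2})$. We seek a section $\nu$ of $\cW^*$ and a $\fg^*$-valued vector field $j^i\pa_i$ such that
\begin{equation}\label{system}
\begin{gathered}
\cP^*\nu=\nabla_r\Tb\wedge\nabla_i\Tb\otimes j^i,\qquad\nh_rj^i=(\cR^*\nu+J)^i,\\
\nu|_{r=0}=0,\qquad\left(\nh_ij^i+(\cR^*\nu+J)^r\right)\big|_{r=\ep}=0.
\end{gathered}
\end{equation}

Let $\delta$ be the $\nh$-divergence on $\Omega\times\{\ep\}$, and $\delta^*$ its adjoint for fixed positive definite metrics. A parallel section which vanishes on $\pa\Omega$ is zero. So the Dirichlet problem for $\delta\delta^*$ is invertible, uniformly in $u$ and $\ep$ by compactness. Thus $S=\delta^*(\delta\delta^*)^{-1}$ is a right inverse of $\delta$, and elliptic regularity gives
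$$
\|Sc\|_{H^k}\leq C_k\left(\|c\|_{H^{k-1}}+M_k\|c\|_{L^2}\right),\qquad k\geq1.
$$
Impose $j=-S(\cR^*\nu+J)^r$ at $r=\ep$, integrate the equation for $j$, and substitute into the first equation of \eqref{system}. Since $\nabla_r\Tb\in\cB^1$, division by $\gb^{rr}$ gives an equation
$$
P\nu+\mathcal F\nu=f_0.
$$
By \eqref{coefficients} and \eqref{Rform}, $P$ is an operator of the form treated in Proposition~\ref{wave}. The term $f_0$ comes from $J$. It is bounded together with its $x$-derivatives, tamely in $J$. The term $\mathcal F\nu$ is a coefficient in $\cB^1$ times $S\big((\cR^*\nu)^r|_{r=\ep}\big)$.

Let $G$ be the solution operator of Proposition~\ref{wave}, whose notation we use. We have $\|r\|_{L^2(0,\ep)}\leq\ep^{3/2}$ and $|\nu(\ep)|\leq\int_0^\ep|\pa_r\nu|$. So \eqref{Rform} and \eqref{waveest} give, for $k\geq1$,
$$
\|\mathcal FGf\|_k\leq C_k\ep^{1/2}\left((F_{k-1}F_k)^{1/2}+M_k\|f\|_1\right).
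$$
For small $\ep$ this implies $\|\mathcal FGf\|_1\leq\frac12\|f\|_1$. By interpolation it also implies, for every $k$,
$$
\|\mathcal FGf\|_k\leq\tfrac12\|f\|_k+C_kM_k\|f\|_1.
$$
Thus the Neumann series for $(1+\mathcal FG)^{-1}$ converges in every norm, with tame bounds, and $\nu=G(1+\mathcal FG)^{-1}f_0$ solves \eqref{system}.

By \eqref{waveest} and Sobolev embedding on $\Omega$, the vector $\mathbf u=(\nu/r,\pa\nu,rj)$ and its $x$-derivatives are bounded, tamely in $J$. The equations \eqref{system} give a first order system
$$
\vt\mathbf u=\cB^0\pa_x\mathbf u+\cB^0\mathbf u+\cB^2J.
$$
This trades each $\vt$-derivative for one $x$-derivative. Hence $\nu\in O_1(\cB^1)$, and so
$$
n:=r^2\nu\in O_1(\cB^3)\subset O_1(\cA^0).
$$

Set $I=\nh_ij^i+(\cR^*\nu+J)^r$. For $a$ compactly supported in the interior of $X_\ep$, equations \eqref{transport}, \eqref{Edot} and \eqref{system} give
\begin{equation}\label{identity}
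\int\langle n,\dot\cE\rangle\,r^{-6}dr\,dx+\int E\wedge\dot\om_A=\int\langle I,a_r\rangle\,dr\,dx.
\end{equation}
First take $a=\nh z$. By \eqref{gauge}, \eqref{D12} and $K^*E=0$, the left-hand side is
$$
\int\langle n,\nabla_YD_2E-z\cdot D_2E\rangle\,r^{-6}dr\,dx+\int E\wedge\cL_YD_1E.
$$
Therefore $\nh_rI\in O_2(\cA^{-1})\subset O_2(\cB^{-5/2})$. Since $I|_{r=\ep}=0$, we obtain $I\in O_2(\cB^{-3/2})$, and so $r^6I\otimes\pa_r\in O_2(\cA^2)$.

Now let $a$ be the derivative of $A(\om)$ in the direction of a compactly supported 2-form $w$. Differentiating \eqref{D12} gives
$$
\dot\om_A=w+D_1Lw+\dot D_1E,\qquad\dot\cE=D_2Lw+\dot D_2E.
$$
Insert these in \eqref{identity}, integrate by parts, and use the symmetry of $L$. With adjoints now taken for the scaled volume form, $v=D_2^*n+D_1^*E$ lies in $O_1(\cA^0)$ and satisfies $E+Lv\in O_2(\cA^2)$.
\end{proof}

In the flat model, $K$, $L$ and $K^*$ act on sections whose scaled components are constant multiples of $r^s$. They do so by matrices $K(s)$, $L(s)$, $K^*(s)$ which are polynomial in $s$.

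\begin{lemma}\label{indicial}
For $-1<\re s<6$, the sequence
$$
0\longrightarrow\mathbb C^6\xrightarrow{K(s)}\mathbb C^{15}\xrightarrow{L(s)}\mathbb C^{15}\xrightarrow{K^*(s)}\mathbb C^6\longrightarrow0
$$
is exact.
\end{lemma}

\begin{proof}
It is a complex by \eqref{bianchi}. The adjoint of $\vt$ for $r^{-6}dr\,dx$ is $5-\vt$, so the transpose of the sequence at $s$ is the sequence at $5-s$. It suffices to prove exactness at the first two terms.

The constructions of \S\ref{nk} are $\fg_2$-equivariant in the flat model. Let $C=\sum\xi_\beta\xi^\beta$ be the Casimir operator, normalized to equal $12$ on the adjoint representation. Consider a vector which is killed by $\fn$, has $Z$-eigenvalue $\lambda$, and has type $S^m$ under $\mathfrak{sl}_2$. By the highest weight formula, $C$ acts on it by
$$
\lambda(\lambda+5)+\tfrac34m(m+2).
$$
Our sections are exactly those which are killed by $\fn$ and have $\lambda=-s$. The tangent space is $2S^0\oplus2S^1$, so only $m\leq2$ occurs for vectors and 2-forms. The equation $C=12$ then says that $s(s-5)$ equals $12$, $39/4$ or $6$. This has no solution in the strip. Hence $C-12$ is invertible on the first two terms.

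If $KY=0$, then $Y$ preserves the flat $G_2$-structure on the cone and commutes with dilations. So $Y\in\fg_2\otimes\mathbb C$. Thus $CY=12Y$, and $Y=0$.

Suppose $Lv=0$, and let $a$ be the corresponding variation of $A(\om)$. It is a $\fg_2$-valued 1-form, which we pull back to the cone. By Lemma~\ref{ideal}, $\dot\om_A=v$, and $da$ is the linearized curvature of a Ricci-flat deformation of the cone. So $da$ is divergence-free and $T\into da=0$. At each point it lies in the space of curvature tensors with values in $\fk$, which is the irreducible $\fk$-module of dimension 27.

We now argue as in Kuga's lemma. An element $\xi\in\fg_2$ acts on $a$ by $-\cL_\xi+\operatorname{ad}\xi$. Put $B^\beta=\cL_{\xi^\beta}-2\operatorname{ad}\xi^\beta$. Cartan's formula gives
$$
(C-12)a=\sum\cL_{\xi_\beta}B^\beta a=dz+\sum(\xi_\beta T)\into B^\beta da,
$$
where $z=\sum(\xi_\beta T)\into B^\beta a$. The tensor $\sum\xi_\beta T\otimes\xi^\beta T$ is $\fk$-invariant, hence a multiple of the inverse metric on $T^\perp$. So the terms of the last sum which contain derivatives of $da$ add up to a multiple of its divergence, and vanish. The other terms define a $\fk$-equivariant map from the 27-dimensional module to
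$$
T^*X\otimes\fg_2=(\mathbf3\oplus\mathbf3^*)\otimes(\mathbf8\oplus\mathbf3\oplus\mathbf3^*).
$$
This map is zero, since the irreducible summands on the right have dimension at most 24.

Thus $(C-12)a=dz$, and \eqref{gauge} gives $(C-12)v=KY$ with $Y=zT$. As $Y$ depends equivariantly on $v$, it belongs to the first term of the sequence. Hence $v=K(C-12)^{-1}Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{newton}]
By Lemma~\ref{indicial}, the sequence splits over the principal ideal domain of rational functions without poles in the strip. So there are matrices $H_i(s)$ over this ring with
\begin{equation}\label{homotopy}
KH_0+H_1L=1,\qquad LH_1+H_2K^*=1.
\end{equation}
Write them with a common denominator. Replace $s$ by $\vt$ and each factor $(s-s_0)^{-1}$ by the operator
$$
f\mapsto r^{s_0}\int_{r_0}^ry^{-s_0}f(x,y)\,\frac{dy}y,
$$
where $r_0=0$ if $\re s_0\leq-1$ and $r_0=\ep$ if $\re s_0\geq6$. These operators are tame on $\cA^s$ for $0\leq s\leq5$. Their commutators with $\vt$ are boundary terms at $\ep$, which are tame into $\cA^5$.

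By \eqref{model}, in each scaled frame $K$, $L$, $K^*$ differ from $K(\vt)$, $L(\vt)$, $K^*(\vt)$ by operators in $\vt$ and $\pa_x$ with coefficients in $\cA^{1/2}$. Using a partition of unity on $\Omega$, we obtain tame operators $H_i$ on $X_\ep$. They satisfy \eqref{homotopy} modulo tame operators $\cA^s\to\cA^{s+1/2}$, for $0\leq s\leq\frac92$.

Suppose $v\in O_1(\cA^s)$ and $f=E+Lv\in O_2(\cA^s)$ for such an $s$. Set $v'=v-KH_0v-H_1f$. Then
\begin{align*}
v'&=(1-KH_0-H_1L)v-H_1E,\\
E+Lv'&=(1-LH_1-H_2K^*)f+H_2K^*f-LKH_0v.
\end{align*}
By \eqref{bianchi}, $K^*f$ and $LKH_0v$ are in $O_2(\cA^5)$. So $v'\in O_1(\cA^{s+1/2})$ and $E+Lv'\in O_2(\cA^{s+1/2})$. Start from Lemma~\ref{potential} and apply this step ten times.
\end{proof}

\section{$G_2$ Holonomy}\label{G2}

\begin{proposition}\label{exact}
For all sufficiently small $\ep$, there is $u\in\cA^5$ with $E(\om_0+u)=0$ on $X_\ep$. Moreover $|u|_k=O(\ep^\infty)$ for every $k$.
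\end{proposition}

\begin{proof}
Extension across $\pa X_\ep$ and convolution in $(x,\log r)$ give smoothing operators $S_\lambda$ on $\cA^5$ satisfying
$$
|S_\lambda v|_{k+l}\leq C\lambda^l|v|_k,\qquad|v-S_\lambda v|_k\leq C\lambda^{-l}|v|_{k+l},
$$
uniformly in $\ep$. Set $\lambda_0=\ep^{-d}$, $\lambda_{j+1}=\lambda_j^{3/2}$, and
$$
u_0=0,\qquad u_{j+1}=u_j+S_{\lambda_j}v_j,\qquad E_j=E(\om_0+u_j),
$$
where $v_j$ is given by Proposition~\ref{newton} at $u_j$. As long as $|u_j|_d\leq1$, we have
$$
1+|u_{j+1}|_k\leq C_k\lambda_j^{d+1}(1+|u_j|_k),\qquad k\geq d.
$$
Since $\prod_{i<j}\lambda_i\leq\lambda_j^2$ and $C_k^j\leq C_k'\lambda_j$, it follows that
\begin{equation}\label{growth}
|u_j|_k+|E_j|_k+|v_j|_k\leq C_k\lambda_j^{2d+4}.
\end{equation}
The exponent here is independent of $k$.

Fix $m\geq13$. We claim that for small $\ep$ we have $|u_j|_d\leq1$ and $|E_j|_0\leq\lambda_j^{-m}$ for all $j$. This holds for $j=0$ since $E(\om_0)=O(r^\infty)$. Assume it up to $j$. Interpolation with \eqref{growth} gives $|E_j|_d\leq C\lambda_j^{1-m}$. So $|v_j|_0\leq C\lambda_j^{2-m}$, and a second interpolation gives
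\begin{equation}\label{small}
|v_j|_k\leq C_k\lambda_j^{3-m}\qquad\text{for all }k.
\end{equation}
Thus $|u_{j+1}|_d\leq1$ if $\ep$ is small. By Taylor's formula,
$$
|E_{j+1}|_0\leq|E_j+Lv_j|_0+C|v_j-S_{\lambda_j}v_j|_2+C|v_j|_2^2\leq C\lambda_j^{6-2m},
$$
which is at most $\lambda_{j+1}^{-m}$ for small $\ep$. This proves the claim. By \eqref{small}, the $u_j$ converge in every norm to a solution with $|u|_k\leq C_k\lambda_0^{3-m}$. The sequence does not depend on $m$, so $|u|_k=O(\ep^\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Apply Proposition~\ref{exact} on one side, with $\ka=\ka^\pm$. By Lemma~\ref{ideal}, the cone over $g_A$ is Ricci-flat and has the parallel form $\Theta^*\chi$. This form differs from $\chi$ by an element of $\cA^5$, hence of $\cB^3$, since the eigenvalues of $Z$ on $\Lambda^3\R^7$ lie in $[-2,2]$. Also $\gb-dr^2-h_r^0\in\cB^4$. This difference, and all corrections below, are $O(\ep^\infty)$ in every norm.

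We first restore the normal form. Seek $\widehat r=re^f$ with $|dr+r\,df|^2_{\gb}=1$ and $f|_{r=0}=0$. This is a Hamilton-Jacobi equation $\pa_rf=H(r,x,d_xf)$. The function $H(r,x,\xi)$ is smooth in $\xi$ with values in $\cA^1$, and at $\xi=0$ we have $H\in\cA^3$ and $\pa_\xi H\in\cA^4$. Integrating the characteristic equations from $r=0$ gives a solution $f\in\cA^4$ near $\overline U\times(0,\ep/2]$. The initial point $\widehat x$ of a characteristic satisfies $\widehat x-x\in\cA^5$. The characteristics are the gradient lines of $\widehat r$. So in the coordinates $(\widehat x,\widehat r)$, from which we now drop the hats,
$$
g_A=r^{-2}(dr^2+h_r),\qquad w:=h_r-h_r^0\in\cB^4.
$$
The corresponding change of ambient coordinates is $(t,x,\rho)\mapsto(te^{-f},\widehat x,\rho e^{2f})$. Its differential tends to the identity at $\rho=0$. Hence the parallel form still has boundary value $\chi$.

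Next we show that $h_r$ is smooth up to $r=0$. The Einstein equation in normal form includes
\begin{gather*}
\vt(\vt-5)h-(\tr_h\vt h)h=\vt h\,h^{-1}\vt h-\tfrac12(\tr_h\vt h)\vt h+2r^2\Ric(h),\\
\tr_h\vt(\vt-2)h=\tfrac12|\vt h|_h^2.
\end{gather*}
Take the trace-free part of the first equation, and subtract the equations for $h^0_r$. With traces now taken with respect to $h_0$, this expresses
$$
\vt(\vt-5)\tf w\qquad\text{and}\qquad\vt(\vt-2)\tr w
$$
as smooth functions of $(x,r)$ and of the $(\vt,\pa_x)$-derivatives of $w$ of order at most 2. Each term is quadratic in $w$, or linear in $w$ with a factor $r^2$, or $O(r^\infty)$.

Both expressions therefore lie in $\cB^6$. Integration gives $w\in r^5w_5(x)+\cB^6$, with $w_5=O(\ep^\infty)$ in $C^\infty$. If $w$ is a polynomial in $r$ modulo $\cB^l$, $l\geq6$, then the two expressions are polynomials divisible by $r^7$ modulo $\cB^{l+2}$. So $w$ is a polynomial modulo $\cB^{l+2}$. By induction $w$ is smooth up to $r=0$, and the Neumann tensor is $\ka^\pm+O(\ep^\infty)$.

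The metrics on the two sides have the same expansion through order $\rho^2$. Together they form a generalized ambient metric, which is $C^2$ and so is Ricci-flat everywhere. The two parallel forms join to a continuous form. The equation of parallelism shows that its first derivatives extend continuously across $\rho=0$, so it is $C^1$ and parallel everywhere.
\end{proof}

To obtain full holonomy we need a suitable Neumann tensor. The counting argument in the next proof is of the kind used by Gromov \cite[\S2.3.8]{Gr} for underdetermined operators.

\begin{lemma}\label{ranktwo}
There is an admissible tensor, compactly supported in $U$, which has rank two at some point.
\end{lemma}

\begin{proof}
Let $Y$ be a section of $\cD$. As tractors, $\nabla_Y\be_0=Y$. So differentiating $\chi(\be_0,Y,\cdot)=0$ along $Y$ gives $\chi(\be_0,\nabla_YY,\cdot)=0$. By \eqref{Dchar}, the Levi-Civita derivative $\nabla^g_YY$ lies in $\cD$. Hence the divergence maps sections of $S^2\cD$ to sections of $\cD$.

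The $m$th prolongation of $\operatorname{div}^*$ maps a bundle of rank $2\binom{m+6}5$ to one of rank $3\binom{m+5}5$. It is not onto for $m\geq10$. On an open subset of $U$ where its rank is constant, a section of the annihilator of its range defines a nonzero differential operator $\mathcal S^*$ with $\mathcal S^*\operatorname{div}^*=0$. Then $\mathcal Sf$ is admissible for every function $f$ compactly supported there.

Suppose all the $\mathcal Sf$ have rank at most one. One of them equals $\pm Y\otimes Y\neq0$ on a flow box of a vector field $Y$. By linearity, every $\mathcal Sf$ has the form $c\,Y\otimes Y$ on that box, and the divergence condition gives $Yc=0$. So $\mathcal Sf=0$ for all $f$ supported in the box. Then $\mathcal S$ vanishes on the box, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holonomy}]
Apply Theorem~\ref{extension} with both $\ka^\pm$ equal to the tensor of Lemma~\ref{ranktwo}. We obtain $\gt$ with $\Hol(\gt)\subset G_2$ whose Neumann tensors have rank two on an open set.

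Let $\fh\subset\fg$ be the bundle of holonomy algebras on one side, and use the regular frames of this metric. Since $\fh$ is parallel, it is independent of $r$, and in the limit $r\to0$ it is preserved by the tractor connection. It contains the curvature endomorphism in the directions $\pa_r$, $\pa_i$, which is the $r$-derivative of \eqref{Gamma} evaluated on $\pa_i$. So $\fh$ contains the values of $\Gamma^{(3)}$. By \eqref{Dchar}, on an open set it contains all of $\be_0\wedge\cD$, the lowest eigenspace of $\operatorname{ad}Z$.

Filter $\fg$ by the eigenvalues of $\operatorname{ad}Z$. Covariant differentiation along $\cD$ induces $\operatorname{ad}N_4$ and $\operatorname{ad}N_5$ on the associated graded bundle. These operators generate $\fg_2$ from its lowest eigenspace, because that eigenspace is $\fp$-invariant and $\fg_2$ is simple. Hence $\fh=\fg$. Since $G_2$ is connected, $\Hol(\gt)=G_2$.
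\end{proof}

\section{Appendix}\label{appendix}

Here we solve the wave equation which occurs in Lemma~\ref{potential}. The method combines an escape function, as in \cite{DH}, with complex absorption, as in \cite{V}.

For sections of a Hermitian bundle pulled back from $M$, let $\|f\|_k$ be the sum of the $L^2(dr\,dx)$ norms of the $x$-derivatives of order at most $k$. Put $F_k=\|f\|_k+M_k\|f\|_0$. Consider on $X_\ep$ an operator
\begin{align*}
P\nu={}&\pa_r^2\nu+2b^i\pa_i\pa_r\nu+h^{ij}\pa_i\pa_j\nu+B^r\pa_r\nu+B^i\pa_i\nu+B\nu\\
&+r\int_r^\ep\left(y^{-1}c_1\,\pa\nu(x,y)+y^{-2}c_0\,\nu(x,y)\right)dy.
\end{align*}
We assume that $b^i$ and $h^{ij}$ are real scalars, that
$$
b^i,\ h^{ij}-(h^0_r)^{ij}\in\cB^4,\quad B^r\in\cB^1,\quad B^i\in C^\infty(\Omega)+\cB^1,\quad B\in\cB^0,
$$
and that $c_0(x,r,y)$ and $c_1(x,r,y)$ are bounded together with their derivatives along $\pa_x$, $r\pa_r$, $y\pa_y$. The $k$th norms of all these coefficients are assumed to be at most $C_kM_k$.

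\begin{proposition}\label{wave}
For small $\ep$ there is a linear operator $G$ such that $\nu=Gf$ satisfies $P\nu=f$ and $\nu|_{r=0}=0$, and
\begin{equation}\label{waveest}
\|\nu\|_k+\|\pa\nu\|_k\leq C_kF_k,\qquad\sup_r\|\pa\nu(\cdot,r)\|^2_{H^k(\Omega)}\leq C_kF_kF_{k+1}
\end{equation}
for all $k\geq0$, with constants independent of $\ep$.
\end{proposition}

\begin{proof}
\emph{Extension.} Embed a neighborhood of $\Omega$ in a closed Riemannian manifold $\widehat M$ by doubling, and let $\widehat X=\widehat M\times\R/2\mathbb Z$. Extend $h_0^{ij}$ by a cutoff, and set
$$
p=\tau^2+h_0^{ij}\xi_i\xi_j,\qquad\zeta=(\xi,\tau).
$$
Cut off $(h^0_r)^{ij}-h_0^{ij}$ at a small scale $r\sim\ep_0$, to be fixed before $\ep$. Extend the remaining coefficients across $\pa\Omega$ and $r=\ep$ by Seeley extension in $(x,\log r)$ and a cutoff. Extend $f$ and the kernels across $\pa\Omega$ in the same way, and by zero to $r>\ep$. Finally reflect in $r=0$, so that $f$ is odd and $P$ preserves odd sections.

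The principal symbol of $-P$ is now $p+p'$, where the coefficients of $p'$ are real, bounded in $C^3$, and $O(\ep_0)$ in $C^1$. The first order coefficients are Lipschitz, since $B^r$ vanishes at $r=0$. The term containing $c_0$ is bounded on $L^2$ by Hardy's inequality. The term containing $c_1$ has the form $\cV\pa$, where $\cV(x)$ is an integral operator in $r$ with bounded kernel.

\emph{Escape function.} Let
$$
\phi=\phi_1(\tau/|\xi|)\,\phi_0(x,\xi)+C\sin(\pi r)\,\tau/|\zeta|,
$$
where $\phi_1\in C_c^\infty(\R)$ equals $1$ on a large interval. Let $H_p$ be the Hamilton field of $p$. At points over $\Omega\times\{0\}$ where $p=0$,
$$
H_p\phi=H_p\phi_0+2\pi C\tau^2/|\zeta|.
$$
This is positive when $\tau=0$, by the choice of $\phi_0$. Hence it is positive at all such points if $C$ is large, and then also over $\Omega\times[-\ep_1,\ep_1]$ for some $\ep_1>0$. Let $\beta\geq0$ be a smooth even function vanishing exactly on this set. Since $\xi\neq0$ where $p=0$, after multiplying $\phi$ by a constant we have
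\begin{equation}\label{escape}
|\zeta|H_p\phi+C_0\left(p^2|\zeta|^{-2}+\beta^2|\xi|^2\right)\geq2|\zeta|^2\qquad\text{on }T^*\widehat X.
\end{equation}

\emph{Basic estimate.} Set $\widehat P=-P-i\pa_x^*\beta^2\pa_x$. Write $\|\cdot\|_{(s)}$ for the $H^s(\widehat X)$ norm and $\|\cdot\|$ for the $L^2$ norm. We claim that for large $\mu$
\begin{equation}\label{basic}
\|\nu\|_{(1)}\leq C\|(\widehat P-i\mu)\nu\|.
\end{equation}
Here $C$ and $\mu$ depend on the bounds for the lower order coefficients, but the choice of $\ep_0$ does not.

Let $\Op$ be a quantization which is self-adjoint on real symbols. For $\gamma\geq1$ let $\Phi=\exp(-\gamma\Op(\phi))$. This is an invertible operator of order zero with principal symbol $e^{-\gamma\phi}$. Put $f=(\widehat P-i\mu)\nu$ and $w=\Phi\nu$. Then
\begin{equation}\label{conjugated}
\left(\widehat P-i\mu-i\gamma\Op(H_p\phi)\right)w=\Phi f+w',
\end{equation}
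where
$$
\|w'\|\leq C\gamma\left(\ep_0\|w\|_{(1)}+\|\beta\pa_xw\|\right)+\|w\|_{(1)}+C_\gamma\|w\|
$$
and $C$ is independent of $\gamma$, $\ep_0$ and the lower order coefficients. For the differential terms this is the commutator expansion, with Calder\'on's estimate for the Lipschitz coefficients (see \cite{T}).

For the term $\cV\pa$ we use that $[\Phi,\cV]$ is compact on $L^2$. Indeed, $\cV$ is a norm limit of operators involving finitely many Fourier modes in $r$. On each mode, $\Phi$ acts modulo compact operators as the quantization of $e^{-\gamma\phi}|_{\tau=0}$, and this symbol is scalar and independent of $r$. Moreover the kernels of all the $\cV$ in question form a precompact subset of $C(\widehat M;L^2(dr\,dy))$. So for every $\delta>0$ we have, uniformly,
$$
\|[\Phi,\cV]\pa\nu\|\leq\delta\|\nu\|_{(1)}+C_{\gamma,\delta}\|\nu\|.
$$
This gives the stated bound for $w'$.

Let $\Lambda=(1+\pa^*\pa)^{1/2}$. Pair \eqref{conjugated} with $\Lambda w$ and take imaginary parts. Since $p+p'$ is real,
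\begin{multline*}
\gamma\re\langle\Op(H_p\phi)w,\Lambda w\rangle+\|\beta\pa_xw\|_{(1/2)}^2+\mu\|w\|^2\\
\leq C_1\|w\|_{(1)}^2+\|\Phi f+w'\|\,\|w\|_{(1)},
\end{multline*}
with $C_1$ independent of $\gamma$. Next pair \eqref{conjugated} with $\Op(p|\zeta|^{-2})w$ and take real parts. The term containing $\mu$ drops out, leaving
\begin{multline*}
\re\langle\Op(p)w,\Op(p|\zeta|^{-2})w\rangle\\
\leq C\ep_0\|w\|_{(1)}^2+C_\gamma\left(\|\beta\pa_xw\|+\|w\|+\|f\|\right)\|w\|_{(1)}.
\end{multline*}
Add $\gamma C_0$ times the second inequality to the first, and apply G\aa rding's inequality to \eqref{escape}. We obtain
\begin{multline*}
\gamma\|w\|_{(1)}^2+\|\beta\pa_xw\|_{(1/2)}^2+\mu\|w\|^2\\
\leq(C_1+1+C\gamma\ep_0)\|w\|_{(1)}^2+C_\gamma\left(\|\beta\pa_xw\|+\|w\|+\|f\|\right)\|w\|_{(1)}.
\end{multline*}
Fix $\ep_0$ with $C\ep_0\leq\frac14$, and then $\gamma\geq4(C_1+1)$. By interpolation,
$$
\|\beta\pa_xw\|\leq\delta\|\beta\pa_xw\|_{(1/2)}+C_\delta\|w\|.
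$$
Taking $\mu$ large now proves \eqref{basic}.

\emph{Existence and higher estimates.} Let $P'=\widehat P-i\mu\mathbf 1_{\{|r|>\ep\}}$, which agrees with $-P$ on $X_\ep$. For odd $\nu$ we have $\|\mathbf 1_{\{|r|\leq\ep\}}\nu\|\leq\ep\|\pa_r\nu\|$. So for small $\ep$, \eqref{basic} gives $\|\nu\|_{(1)}\leq C\|P'\nu\|$.

The tensor $\pa_x^k\nu$ satisfies a system of the same type with the same principal symbol. Its first order coefficients are bounded in terms of $k$. Apply \eqref{basic} to this system, with $\gamma$ and $\mu$ depending on $k$. Writing $I_k=\|\nu\|_k+\|\pa\nu\|_k$, we get
$$
I_k\leq C_k\Big(\|P'\nu\|_k+\sum_{l<k}M_{k-l}I_l\Big).
$$
Induction and interpolation give the first estimate in \eqref{waveest} for odd solutions of $P'\nu=-f$.

All these estimates hold uniformly when $\beta^2$ is replaced by $\beta^2+\delta^2$, $0<\delta\leq1$, with $(\beta\pa_xw,\delta\pa_xw)$ in place of $\beta\pa_xw$. A constant multiple of the modified $P'$ is strongly elliptic. It is therefore Fredholm of index zero from odd $H^2$ sections to odd $L^2$ sections, and so is invertible. Difference quotients show that its solutions have all the $x$-derivatives used above. Letting $\delta\to0$ gives a solution of $P'\nu=-f$, which is unique and hence linear in $f$.

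Finally, the equation gives $\|\pa_r^2\nu\|_k\leq C_kF_{k+1}$. The one-dimensional Sobolev inequality on $\R/2\mathbb Z$ then gives the second estimate in \eqref{waveest}. Define $Gf$ to be the restriction of $\nu$ to $X_\ep$.
\end{proof}

\end{document}
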